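# A short proof of the epidemic thresholds for non-linear SIS on cliques and stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedrich, Göbel, Klodt, Krejca and Pappik located, up to polylogarithmic factors, the epidemic thresholds on cliques and stars for the SIS process with infection rate $\lambda i^{1+\alpha}$. We give a short, self-contained proof of all these thresholds by applying Dynkin's formula to explicit functions. The hardest part, long survival on the star, follows from a single function. The proof also gives stronger results. We find the exact condition for super-polynomial expected survival on stars and on sub-linear cliques, and we locate the threshold on super-linear cliques up to a constant factor.

## 1. Introduction

Fix $\alpha>-1$ and let $\lambda=\lambda(n)>0$. In the non-linear SIS process on a graph, each infected vertex heals at rate $1$, and a healthy vertex with $i$ infected neighbours becomes infected at rate $\lambda i^{1+\alpha}$. The *survival time* $T$ is the first time at which no vertex is infected.

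We consider the clique on $n$ vertices, started with one infected vertex, and the star with $n$ leaves, started with only the centre infected. Put
$$
\gamma=1+\alpha,\qquad
\lambda_*=n^{-\frac12-\frac{\alpha}{2(2+\alpha)}},\qquad
\beta=\lambda(\lambda n)^{\gamma}=(\lambda/\lambda_*)^{2+\alpha},
$$
and let $H_k=\sum_{i=1}^k 1/i$, with $H_0=0$. *Super-polynomial* means $n^{\omega(1)}$, and *a.a.s.* means with probability tending to $1$.

### Previous results

The main theorem of [1], stated in its three corollaries and summarised in its Table 1, is the following.

**Theorem A (Friedrich, Göbel, Klodt, Krejca, Pappik).**

1. *Clique, $-1<\alpha<0$.* If $\lambda=O(1/n)$, then $\mathbb E T=O(1)$. If $\lambda=\omega((\log n)^{-\alpha}/n)$, then $\mathbb ET$ is super-polynomial.
2. *Clique, $\alpha>0$.* If $\lambda=o(n^{-1-\alpha})$, then $\mathbb ET=O(1)$. If $\lambda=\omega(n^{-1-\alpha}(\log n)^{\alpha})$, then $\mathbb ET\ge e^{\Omega(n)}$.
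3. *Star, $\alpha>-1$.* If $\lambda=O(\lambda_*)$, then $\mathbb ET=O(\log n)$. If $\lambda=\omega(\lambda_*(\log n)^{4/(2+\alpha)})$, then $T$ is a.a.s. super-polynomial.

To my knowledge, [1] contains the only previous proof for $\alpha\neq0$. It passes through nine intermediate lemmas and theorems. These use couplings with gambler's ruin, decompositions into phases and blocks, Wald's equation and Chernoff bounds.

The linear case $\alpha=0$ is well understood. See [3, 5] for the thresholds and [7] for exact asymptotics on the star with fixed $\lambda$. Pemantle [9] studied the linear star with a superharmonic function of the state of the centre and the number of infected leaves. Chatterjee and Durrett [4] and Huang and Durrett [6] compare it with a one-dimensional walk, and Nguyen and Sly [8] use unit time blocks. Even in this linear setting, [6] and [8] use one argument to reach a large infection and another to maintain it.

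### What is new

We prove the following bounds, which hold for every $n\ge1$ and every $\lambda>0$.

**Theorem 1.** There are constants $c,C>0$, depending only on $\alpha$, such that the following hold.

**(a)** On the clique with $\alpha=-a\in(-1,0)$,
$$
\frac1n\,2^{\lfloor\min\{n/2,\ (\lambda n/4)^{1/a}\}\rfloor}\ \le\ \mathbb ET\ \le\ 2\exp\big(a(2\lambda n)^{1/a}\big).
$$

**(b)** On the clique with $\alpha>0$, writing $y=\lambda n^{\gamma}$,
$$
\mathbb ET\ge\frac1n\Big(\frac{y}{e^{\gamma}}\Big)^{n-1},\qquad\text{and}\qquad \mathbb ET\le\frac1{1-y}\quad\text{if }y<1 .
$$

**(c)** On the star, $\mathbb ET\le 2(1+H_n)\,e^{C\beta}$.

**(d)** On the star, writing $b=\min\{\beta,n^{\gamma},n^{1/\gamma}\}$,
$$
\mathbb P(T\le t)\le C\,b^{-1/\gamma}+4t\,e^{-cb}\qquad\text{for all }t\ge0 .
$$

**Theorem 1 implies Theorem A and strengthens each of its parts.**

1. By (a), $\lambda=O(1/n)$ gives $\mathbb ET=O(1)$. Also by (a), $\mathbb ET$ is super-polynomial *if and only if* $(\lambda n)^{1/a}=\omega(\log n)$, that is, $\lambda=\omega((\log n)^{-\alpha}/n)$.

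2. By (b), $\lambda\le\frac12n^{-1-\alpha}$ gives $\mathbb ET\le2$, and $\lambda\ge2e^{\gamma}n^{-1-\alpha}$ gives $\mathbb ET\ge2^{n-1}/n$. So the factor $(\log n)^\alpha$ is unnecessary.

3. If $\lambda=O(\lambda_*)$, then $\beta=O(1)$, and (c) gives $\mathbb ET=O(\log n)$. If $\beta=\omega(\log n)$, then $b=\omega(\log n)$, and (d) gives $T>e^{cb/2}=n^{\omega(1)}$ a.a.s. Along any subsequence with $\beta=O(\log n)$, (c) bounds $\mathbb ET$ by a polynomial. Hence $T$ is a.a.s. super-polynomial *if and only if*
$$
\lambda=\omega\big(\lambda_*(\log n)^{1/(2+\alpha)}\big).
$$

The main new ingredient is the function $h$ in Section 4.2. It handles the start-up and the persistence of the infection at once, for all $\alpha>-1$, and replaces four of the intermediate results of [1]. Our proofs use no coupling, concentration inequality or random-walk estimate.

Several ingredients are borrowed. The birth–death formula (3) is classical (see, for example, [2]), and we rederive it. The use of a test function on the two-coordinate state space of the star goes back to [9]. The product $q_k$ below appears in [1], as does the idea of bounding $T$ from above through the chance of extinction from $O(\lambda n)$ infected leaves.

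## 2. Dynkin's formula

Our processes are finite Markov chains $(X_t)$. The absorbing state $\varnothing$ is reachable from every state, so $\mathbb ET<\infty$. For a function $F$ on the states, let
$$
LF(x)=\sum_{x'}\operatorname{rate}(x\to x')\,\big(F(x')-F(x)\big).
$$
In particular, $LF(\varnothing)=0$. Integrating Kolmogorov's equation $\frac{d}{dt}\mathbb EF(X_t)=\mathbb E\,LF(X_t)$ gives Dynkin's formula
$$
\mathbb EF(X_t)-F(X_0)=\int_0^t\mathbb E\,LF(X_r)\,dr. \tag{1}
$$
Let $\tau(x)$ be the expected total time spent in the state $x\ne\varnothing$, so that $\mathbb ET=\sum_{x\neq\varnothing}\tau(x)$. Letting $t\to\infty$ in (1) gives
$$
F(\varnothing)-F(X_0)=\sum_{x\ne\varnothing}\tau(x)\,LF(x). \tag{2}
$$

## 3. Cliques

The number $k\geq 1$ of infected vertices decreases by one at rate $k$ and increases by one at rate $k\rho_k$, where
$$
\rho_k=\lambda k^{\alpha}(n-k).
$$
Apply (2) to $F(x)=\mathbf 1\{x>k\}$. For $k=0$ this gives $\tau(1)=1$. For $1\le k<n$ it gives $(k+1)\tau(k+1)=\rho_k\,k\tau(k)$. Therefore
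$$
\mathbb ET=\sum_{k=0}^{n-1}\frac{P_k}{k+1},\qquad P_k=\rho_1\cdots\rho_k,\quad P_0=1. \tag{3}
$$
In particular, $\frac1n\max_kP_k\le\mathbb ET\le\sum_kP_k$.

**Proof of (a).** For $1\le k\le\min\{n/2,(\lambda n/4)^{1/a}\}$ we have $\rho_k\ge\lambda n/(2k^{a})\ge2$. This gives the lower bound. With $z=(2\lambda n)^{1/a}$,
$$
P_k\le\frac{(\lambda n)^k}{(k!)^a}=2^{-k}\Big(\frac{z^k}{k!}\Big)^{a}\le2^{-k}e^{az}.
$$
Summing over $k$ gives the upper bound. ∎

**Proof of (b).** Every $\rho_k$ is at most $y$, so $\mathbb ET\le\sum_{k\ge 0}y^k$. For the lower bound, the standard inequality $(n-1)!\ge(n/e)^{n-1}$ gives
$$
P_{n-1}=\lambda^{n-1}\big((n-1)!\big)^{\gamma}\ge(y/e^{\gamma})^{n-1}.\qquad ∎
$$

## 4. Stars

Write the state as $(s,k)$, where $k$ is the number of infected leaves, $s=1$ if the centre is infected, and $s=0$ otherwise. Thus $X_0=(1,0)$ and $\varnothing=(0,0)$.

From $(1,k)$, the centre heals at rate $1$, a leaf heals at rate $k$, and a leaf is infected at rate $\lambda(n-k)$. From $(0,k)$, a leaf heals at rate $k$ and the centre is infected at rate $\lambda k^{1+\alpha}$. Omitting terms of rate zero, we have
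$$
LF(1,k)=\big[F(0,k)-F(1,k)\big]+k\big[F(1,k-1)-F(1,k)\big]+\lambda(n-k)\big[F(1,k+1)-F(1,k)\big] \tag{4}
$$
and, for $k\ge1$, after regrouping,
$$
LF(0,k)=k\Big(\big[F(0,k-1)-F(1,k)\big]-(1+\lambda k^{\alpha})\big[F(0,k)-F(1,k)\big]\Big). \tag{5}
$$

Define the decreasing sequence
$$
q_k=\prod_{i=1}^k\frac1{1+\lambda i^{\alpha}},\qquad\text{so that}\qquad q_0=1,\quad q_{k-1}=(1+\lambda k^{\alpha})\,q_k. \tag{6}
$$
This is the probability that, from $(0,k)$, all leaves heal before the centre is reinfected.

Since $x^\alpha$ is monotone, $\sum_{i=1}^k i^{\alpha}$ lies between $k\cdot k^{\alpha}=k^\gamma$ and $\int_0^kx^{\alpha}dx=k^{\gamma}/\gamma$. Also, $1+x\le e^x$ always, and $1+x\ge e^{x/2}$ for $x\in[0,1]$. With $A=\max\{\gamma,1/\gamma\}$ we obtain
$$
q_k\ge e^{-A\lambda k^{\gamma}},\qquad\text{and}\qquad q_k\le e^{-\lambda k^{\gamma}/(2A)}\ \text{ if }\lambda i^{\alpha}\le1\text{ for all }1\le i\le k. \tag{7}
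$$

### 4.1 Extinction: proof of (c)

Let $\tau_k=\tau(1,k)$, and let $U=\sum_k\tau_k$ be the expected time for which the centre is infected. We apply (2) to three functions, computing $LF$ from (4)–(6).

| $F(s,k)$ | $F(\varnothing)-F(X_0)$ | $LF(1,k)$ | $LF(0,k)$, $k\ge1$ | Conclusion from (2) |
|---|---|---|---|---|
| $k$ | $0$ | $\le\lambda n-k$ | $\le0$ | $\sum_k k\tau_k\le\lambda nU$ |
| $(1-s)q_k$ | $1$ | $q_k$ | $0$ | $\sum_kq_k\tau_k=1$ |
| $(1-s)H_k$ | $0$ | $\le H_n$ | $\le-1$ | $\mathbb ET-U\le H_nU$ |

By the first row and Markov's inequality, $\sum_{k\le2\lambda n}\tau_k\ge U/2$. The second row and (7) then give
$$
1\ge\frac U2\,e^{-A\lambda(2\lambda n)^{\gamma}}=\frac U2\,e^{-2^{\gamma}A\beta}.
$$
By the third row, $\mathbb ET\le(1+H_n)U\le2(1+H_n)\,e^{2^{\gamma}A\beta}$. ∎

### 4.2 Survival: proof of (d)

Assume first that $b=\beta$. The inequalities $\beta\le n^{\gamma}$ and $\beta\le n^{1/\gamma}$ are equivalent to $\lambda\le1$ and $\lambda(\lambda n)^{\alpha}\le1$, respectively. The latter says that $\beta\le\lambda n$. Taking $C\ge5^{1/\gamma}$ therefore makes the claim trivial for $\lambda n<5$, and we may assume $\lambda n\ge5$.

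Put $m=\lfloor\lambda n/5\rfloor\ge\lambda n/10$. Since $\lambda x^\alpha$ is monotone and is at most $1$ at both $x=1$ and $x=\lambda n$, we have
$$
\lambda k^{\alpha}\le1\quad(1\le k\le m),\qquad\qquad\lambda(n-k)\ge\lambda n-m\ge4m\quad(0\le k\le m). \tag{8}
$$

Define
$$
\boxed{\ h(s,k)=\sum_{k\le j<m}q_j+(1-s)\,w_k\,q_k,\qquad w_k=m+\min\{k,m\}.\ }
$$
We claim that $Lh\le4mq_m$ in every state.

*Centre healthy.* Let $k\ge1$. Since $w_{k-1}+\mathbf 1\{k\le m\}=w_k$,
$$
h(0,k-1)-h(1,k)=w_kq_{k-1},\qquad h(0,k)-h(1,k)=w_kq_k.
$$
By (5) and (6), $Lh(0,k)=0$. Also $Lh(0,0)=0$.

*Centre infected.* By (4),
$$
Lh(1,k)=w_kq_k+\mathbf 1\{1\le k\le m\}\,k\,q_{k-1}-\mathbf 1\{k<m\}\,\lambda(n-k)\,q_k.
$$
The first term is at most $2mq_k$. So is the second, because $q_{k-1}\le2q_k$ for $1\le k\le m$ by (6) and (8). If $k<m$, then (8) gives $Lh(1,k)\le 4mq_k-4mq_k=0$. If $k\ge m$, then $Lh(1,k)\le4mq_k\le4mq_m$. This proves the claim.

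Since $h\ge0$ and $h(\varnothing)\ge m$, formula (1) gives
$$
\mathbb P(T\le t)\le\frac{\mathbb E\,h(X_t)}{m}\le\frac1m\sum_{0\le j<m}q_j+4t\,q_m. \tag{9}
$$
By (7) and (8), $q_m\le e^{-c\beta}$ with $c=10^{-\gamma}/(2A)$. Using also $\lambda\le1$,
$$
\sum_{0\le j<m}q_j\le1+\int_0^\infty e^{-\lambda x^{\gamma}/(2A)}\,dx\le C_0\,\lambda^{-1/\gamma},
$$
where $C_0$ depends only on $\alpha$. The first term on the right of (9) is thus at most $10C_0\lambda^{-1/\gamma}/(\lambda n)=10C_0\beta^{-1/\gamma}$. This proves (d) when $b=\beta$.

If $b<\beta$, choose $\lambda_0<\lambda$ with $\lambda_0(\lambda_0n)^{\gamma}=b$, and run the argument above with $q$, $m$ and $h$ built from $\lambda_0$. No infection increases $h$, since $h(1,k+1)\le h(1,k)\le h(0,k)$. Raising the coefficient of the process from $\lambda_0$ to $\lambda$ can therefore only decrease $Lh$. So (9) and the bounds after it still hold, with $b$ in place of $\beta$. ∎

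This completes the proof of Theorem 1, and hence of Theorem A.

## 5. Remarks

**Where $h$ comes from.** In state $(1,k)$, recoveries of the centre that lead straight to extinction occur at rate $q_k$. To offset this risk we use the potential $u_k=\sum_{k\le j<m}q_j$, which for $k<m$ drops by exactly $q_k$ when a leaf is infected.

Starting from $(0,k)$, the step from $j+1$ to $j$ infected leaves occurs before reinfection of the centre with probability $q_k/q_j$. For $j<m$ it raises $u$ by $q_j$. So each of the $\min\{k,m\}$ relevant steps costs exactly $q_k$ in expectation, whatever $\alpha$ is. Adding a penalty $m$ for extinction gives $h(0,k)=u_k+w_kq_k$. In this way $h$ skips the periods with a healthy centre, as in [4, 6], without introducing a second process.

**The linear clique.** Table 1 of [1] also quotes the case $\alpha=0$ from [5]. It too follows from (3). If $\lambda\le1/n$, then every $\rho_k\le1$, so $\mathbb ET\le H_n$. If $\lambda\ge(1+\varepsilon)/n$ for a fixed $\varepsilon>0$, then $\rho_k\ge1+\varepsilon/2$ for $k\le\varepsilon n/(2+2\varepsilon)$, so $\mathbb ET\ge e^{\Omega(n)}$.

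**The constant in (a).** The first theorem in Section 3.1 of [1] states the lower bound $\Omega(2^{x}/n)$ with $x=(\lambda n)^{1/a}$. Its proof gives the exponent $(\lambda n/4)^{1/a}$, as in our (a). The printed exponent cannot hold in general when $a<\ln2$, because $P_k\le(x^k/k!)^a\le e^{ax}$ implies $\mathbb ET\le H_ne^{ax}$. This does not affect Theorem A.

## References

1. T. Friedrich, A. Göbel, N. Klodt, M. S. Krejca and M. Pappik. *From market saturation to social reinforcement: understanding the impact of non-linearity in information diffusion models.* arXiv:2401.10818, 2024.
2. F. Ball, T. Britton and P. Neal. *On expected durations of birth–death processes, with applications to branching processes and SIS epidemics.* J. Appl. Probab. 53, 2016.
3. N. Berger, C. Borgs, J. T. Chayes and A. Saberi. *On the spread of viruses on the internet.* Proc. SODA, 2005.
4. S. Chatterjee and R. Durrett. *Contact processes on random graphs with power law degree distributions have critical value 0.* Ann. Probab. 37, 2009. arXiv:0912.1699.
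5. A. Ganesh, L. Massoulié and D. Towsley. *The effect of network topology on the spread of epidemics.* Proc. IEEE INFOCOM, 2005.
6. X. Huang and R. Durrett. *The contact process on random graphs and Galton–Watson trees.* ALEA 17, 2020. arXiv:1810.06040.
7. Y. Jo. *The Eyring–Kramers law for the extinction time of the contact process on stars.* arXiv:2405.09501, 2024.
8. O. Nguyen and A. Sly. *Subcritical epidemics on random graphs.* arXiv:2205.03551, 2022.
9. R. Pemantle. *The contact process on trees.* Ann. Probab. 20, 1992.
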